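\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Tight Prophet Inequalities for Perishable Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller holds $n$ items, each of which perishes at a random time, and faces a stream of i.i.d.\ buyers. Alijani et al.\ (SIGMETRICS'20) introduced this problem and studied it for identical items whose lifetimes are independent and have monotone hazard rates. They showed that the optimal competitive ratio is $1/2$ for one item, and gave a much smaller constant for several items.

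We show that the optimal ratio is $1/2$ for every $n$. It is attained by posted prices that only rise. It remains attainable if the items are not identical, if their lifetimes are correlated but aging, or if identical items are delivered on an arbitrary known schedule. For buyers who want bundles, we show that a $c$-balanced offline contention resolution scheme yields a $(c/4)$-competitive algorithm. The latter algorithm builds on an idea that Patel and Wajc (SODA'24) used for stationary markets: apply an offline procedure to the supply process as it would evolve without sales, and account for sales one item at a time.
\end{abstract}

\section{Introduction}

Waiting for a better offer is risky in two ways. The offer may never come, and the goods may not last.

The first risk is the subject of the prophet inequality of Krengel and Sucheston \cite{KS77}. A seller with one item sees independent bids one by one, and must accept or reject each on the spot. She can secure half of the expected value obtained by a ``prophet'' who sees all bids in advance, and no more. The ratio $1/2$ survives in far richer markets, including many items sold to unit-demand buyers \cite{AHL12,FGL15} and matroid constraints \cite{KW12}. In all of these, the seller knows how long each item stays on sale.

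The second risk is less well understood. Hajiaghayi, Kleinberg and Sandholm \cite{HKS07} considered an unknown number of buyers. Alijani, Banerjee, Gollapudi, Munagala and Wang \cite{ABGMW20} then introduced \emph{prophet inequalities with uncertain supply}. Here each of $n$ identical items disappears after its own random \emph{horizon}, buyers are i.i.d., and the prophet knows the horizons as well as the bids. They showed that no constant ratio is possible for arbitrary horizon distributions, even with one item. They therefore focused on independent horizons with a \emph{monotone hazard rate} (MHR), meaning that an older item is at least as likely to perish as a younger one. For one item they proved that the optimal worst-case ratio is $1/2$. For $n$ items they proved a constant ratio, which their analysis puts at about $1/52$. The one-item result has since been extended to wider classes of horizons \cite{GMS25}. To our knowledge, the gap for several items has remained open.

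A parallel line of work studies \emph{stationary} markets, where items with exponential lifetimes are replenished by Poisson processes and the objective is a long-run average \cite{AS20,CILLN20,KSSW22,PW24}. For pairwise matching, the optimal ratio of $1/2$ was recently attained there \cite{AS25,ANNS26}. These guarantees concern a steady state, which a dwindling stock does not have. The last survivors of a large stock are worth much more than a typical item was at the start, and the seller cannot tell in advance which items these will be.

In this work we close the gap for uncertain supply, and extend the problem to distinct items, correlated horizons, deliveries and combinatorial demand.

\subsection{Results}

Our main result is that several perishable items are no harder to sell than one.

\begin{thm}\label{thm:main}
For any number of items with independent MHR horizons, and i.i.d.\ unit-demand buyers whose values may depend on the item, there is a $\frac12$-competitive algorithm. It posts item prices that never decrease. For every $n$ and $\eps>0$, no online algorithm is $(\frac12+\eps)$-competitive on all instances with $n$ items, even if the items are identical.
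\end{thm}

The new part is the algorithm; the impossibility is a small modification of the one-item bound of \cite{ABGMW20}. The prices are defined through expectations of maximum-weight matchings. For values in $[0,1]$ and bounded horizons they can be estimated by sampling in polynomial time, at an additive loss of $\eps$ (Proposition~\ref{prop:poly}).

The analysis uses only one property of the supply, namely that the prophet's prospects never improve with time. This gives two extensions. The first concerns \emph{aging} horizons (Definition~\ref{def:aging}), a multivariate form of MHR that covers, for example, items that come in lots and perish together.

\begin{thm}\label{thm:extensions}
The same algorithm is $\frac12$-competitive for i.i.d.\ unit-demand buyers if
\begin{enumerate}
\item the horizons are correlated but aging, or
\item the items are identical, have independent MHR horizons, and are delivered on an arbitrary known schedule.
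\end{enumerate}
\end{thm}

Finally, we consider buyers who want a bundle from a downward-closed family and value it additively. Patel and Wajc \cite{PW24} showed that offline contention resolution schemes (CRSes, Definition~\ref{def:crs}) suffice for such buyers in stationary markets. We show that they also suffice without replenishment.

\begin{thm}\label{thm:crs}
If the horizons are independent and MHR, and every buyer type's constraint admits a $c$-balanced CRS, then there is a $(c/4)$-competitive algorithm.
\end{thm}

For matroids this gives $\frac14(1-\frac1e)\approx0.158$. We do not claim that the factor $4$ is optimal.

\subsection{Technical Overview}

For combinatorial buyers, we use the idea behind the algorithm of Patel and Wajc \cite{PW24}. Call an item \emph{present} if it has not perished, whether or not it has been sold. Sales correlate the unsold items in complicated ways, but they do not affect the present ones. So one can hand the present items to an offline procedure, a CRS in their case, and then ask of each chosen item separately whether it is still unsold. In a stationary market, it is with probability at least $1/2$.

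Without replenishment, this last step fails. Suppose that the seller imitates the prophet's selling rates. An item that has survived for ten times its mean horizon has met many buyers, and has most likely been sold. Our fix is to follow the prophet's plan \emph{at double speed}. Under MHR, an item that survives to time $t$ survives to time $2t$ with a probability that decays quickly in $t$. Hence the rate at which a present item must be offered is summable over its whole life, however long (Lemma~\ref{lem:compress}). This gives Theorem~\ref{thm:crs}. The staged algorithm of \cite{ABGMW20}, which ties the selling rate to the perishing rate, is in a similar spirit.

The algorithm that reaches $1/2$ also has an offline procedure and a per-item step. The offline procedure is the prophet itself, run on the future present sets with item prices subtracted from the values. The per-item step is a price rule: raise the price of an item until it equals the item's marginal contribution to this prophet's expected surplus. For one item, this is a threshold of Samuel-Cahn \cite{SC84}. Pricing by the loss to a simulated optimum is due to Kleinberg and Weinberg \cite{KW12}, and raising prices until no item is underpriced is familiar from ascending auctions \cite{DGS86}.

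Under this rule each sale pays for the harm it does, so the algorithm loses only the surplus destroyed by price increases. That loss is at most the sum of the final prices. The difficulty is that marginal contributions fluctuate, and the prices ratchet up with them. Our key step (Lemma~\ref{lem:chain}) looks back on a run and follows the items whose price will still be raised later. The prophet's expected surplus from these items only falls, and its fall covers both the loss and the final prices. So on every sample path, the loss is at most half of the optimum.

\section{Preliminaries}

\subsection{Problem statement}

Time proceeds in steps $t=1,2,\dots$, and one buyer arrives at each step.

\underline{\textbf{Items}} are indexed by $[n]$. Item $i$ has a finite random horizon $h_i\ge1$ and is \emph{present} at steps $1,\dots,h_i$. It is \emph{available} if it is present and unsold. We write $P^t$ for the set of items present at step $t$, and $\calH_t=(P^1,\dots,P^t)$ for the supply history. Let $\bar F_i(t)=\Pr[h_i\ge t]$. The horizon is \emph{MHR} if $\bar F_i(t+1)/\bar F_i(t)$ is nonincreasing on $\{t:\bar F_i(t)>0\}$. An MHR horizon has finite mean.

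\underline{\textbf{Buyers}} are i.i.d.\ and independent of the horizons. A \emph{unit-demand} buyer $t$ takes at most one item and has a value $v_{ti}\ge0$ for item $i$. These values have finite means and may be correlated across items. The items are \emph{identical} if $v_{ti}$ does not depend on $i$. A \emph{combinatorial} buyer has one of finitely many types, and has type $j$ with probability $p_j>0$. She takes a set from a downward-closed family $\calF_j\subseteq2^{[n]}$ and values it additively, at $v_{ij}\geq 0$ for item $i$.

\underline{\textbf{The seller}} knows all distributions. At step $t$ she sees $P^t$ and the buyer, and irrevocably allocates available items to that buyer.\footnote{With independent horizons she need not watch the sold items, since she can simulate their remaining horizons.} Her expected total value is $\ALG$. The prophet knows all horizons and buyers, gives each item to at most one buyer at whose step it is present, and obtains expected total value $\OPT$. An algorithm is $\alpha$-competitive if $\ALG\ge\alpha\cdot\OPT$.

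\paragraph{Notation.} We write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum, and $a^+=\max(a,0)$. The \emph{residual horizon} of item $i$ at step $t$ is $r^t_i=(h_i-t+1)^+$. Statements about histories refer to histories of positive probability.

\subsection{Background on aging and contention resolution}

The following is a discrete version of the multivariate increasing failure rate property of Arjas \cite{Arj81}.

\begin{Def}\label{def:aging}
Horizons with finite means are \emph{aging} if, for every history $\calH_{t+1}$ and every nondecreasing $g:\mathbb Z_{\ge0}^n\to\R_{\ge0}$,
\[\E[g(r^{t+1})\mid\calH_{t+1}]\le\E[g(r^t)\mid\calH_t].\]
\end{Def}

\begin{lem}\label{lem:mhr-aging}
Independent MHR horizons are aging. So are horizons that are equal within lots, and independent and MHR across lots.
\end{lem}
\begin{proof}
Given a history, the residual horizons of different items are independent. So it suffices to show, for each item, that $r_i^{t+1}$ given $\calH_{t+1}$ is stochastically dominated by $r_i^t$ given $\calH_t$. If $i\notin P^{t+1}$, then $r^{t+1}_i=0$. Otherwise, note that
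\[\Pr[r^t_i\ge k\mid h_i\ge t]=\bar F_i(t+k-1)/\bar F_i(t)\]
is a product of $k-1$ consecutive ratios $\bar F_i(u+1)/\bar F_i(u)$, and so does not increase with $t$. For lots, apply the same argument with one coordinate per lot.
\end{proof}

\begin{Def}[\cite{CVZ14}]\label{def:crs}
Let $\calF$ be downward-closed, and let $\calP\subseteq[0,1]^n$ be a polytope containing the indicator vectors of its sets. A \emph{$c$-balanced CRS} assigns to each $x\in\calP$ a randomized map $\pi_x$ with $\pi_x(R)\subseteq R$ and $\pi_x(R)\in\calF$. If $R$ contains each $i$ independently with probability $x_i$, then $\Pr[i\in\pi_x(R)]\ge c\cdot x_i$ for all $i$.
\end{Def}

Every matroid polytope admits a $(1-1/e)$-balanced CRS \cite{CVZ14}. For combinatorial buyers, we fix a polytope $\calP_j$ and a $c$-balanced CRS $\pi^j$ for each $\calF_j$.

\subsection{The ex-ante relaxation}

For combinatorial buyers, we compare against nonnegative vectors $x=(x_{ijs})$ that satisfy
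\begin{align}
x_{ijs}&\le\bar F_i(s) &&\forall i,j,s,\label{eq:presence}\\
(x_{ijs})_{i\in[n]}&\in\calP_j &&\forall j,s,\label{eq:polytope}\\
\sum_{u\ge s}\sum_jp_j\,x_{iju}&\le\bar F_i(s) &&\forall i,s.\label{eq:tail}
\end{align}
The value of such a vector is $\mathrm{val}(x)=\sum_{i,j,s}p_j\,v_{ij}\,x_{ijs}$.

\begin{lem}\label{lem:lp}
Some $x$ satisfying \eqref{eq:presence}--\eqref{eq:tail} has $\mathrm{val}(x)=\OPT$.
\end{lem}
\begin{proof}
Let $x_{ijs}$ be the probability that the prophet gives item $i$ to buyer $s$, conditioned on that buyer having type $j$. Constraint \eqref{eq:presence} holds because the type is independent of $h_i$. Constraint \eqref{eq:polytope} holds because the vector is an average of indicators of sets in $\calF_j$. The left side of \eqref{eq:tail} is the probability that $i$ is allocated at step $s$ or later, which requires $h_i\ge s$.
\end{proof}

\section{Combinatorial Buyers}\label{sec:comb}

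In this section the horizons are independent and MHR, and $x$ is any vector satisfying \eqref{eq:presence}--\eqref{eq:tail}.

\subsection{The algorithm}

At step $t$, the algorithm plays steps $2t-1$ and $2t$ of the plan $x$. For $\bar F_i(t)>0$, define
\[
\hat x_{ijt}=\frac{x_{ij,2t-1}+x_{ij,2t}}2,\qquad
q_{ijt}=\frac{\hat x_{ijt}}{\bar F_i(t)},\qquad
b_{it}=\sum_jp_j\,q_{ijt},\qquad
\sigma_{it}=1-\frac12\sum_{u<t}b_{iu}.
\]
If $\bar F_i(t)=0$, set $\hat x_{ijt}=q_{ijt}=b_{it}=0$. By \eqref{eq:presence} we have $q_{ijt}\le1$, and by \eqref{eq:polytope} and convexity we have $\hat x_{jt}:=(\hat x_{ijt})_i\in\calP_j$.

As in \cite{PW24}, present items make proposals, and each item is \emph{saved} until it is \emph{used}. The coin in Line~\ref{line:use} is the standard device of Alaei \cite{Ala14} for treating early and late proposals alike.

\begin{algorithm}[h]
\caption{Proposals at double speed}\label{alg:crs}
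\begin{algorithmic}[1]
\State Mark all items as saved.
\For{each step $t$, with a buyer of type $j$}
\State Put each present item $i$ in $R^t$ independently with probability $q_{ijt}$.
\State Put each saved $i\in R^t$ in $U^t$ independently with probability $1/(2\sigma_{it})$.\label{line:use}
\State Mark the items of $U^t$ as used, and so no longer saved.
\State Allocate $U^t\cap\pi^j_{\hat x_{jt}}(R^t)$.
\EndFor
\end{algorithmic}
\end{algorithm}

An item is allocated only at the one step at which it is used, and each allocated set lies in $\calF_j$. The next lemma shows that $\sigma_{it}\ge1/2$, so Line~\ref{line:use} is well-defined.

\begin{lem}\label{lem:compress}
$\sum_tb_{it}\le1$ for every item $i$.
\end{lem}
\begin{proof}
Drop the index $i$, and consider only steps with $\bar F(t)>0$. By the proof of Lemma~\ref{lem:mhr-aging}, $\bar F(2t-1)/\bar F(t)\le\bar F(t)/\bar F(1)=\bar F(t)$. Let $a_t=\sum_jp_j\hat x_{jt}$, so that $b_t=a_t/\bar F(t)$. Then \eqref{eq:tail} gives
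\[\sum_{t\ge u}a_t\le\tfrac12\bar F(2u-1)\le\tfrac12\bar F(u)^2.\]
Let $w_1=1$ and $w_u=1/\bar F(u)-1/\bar F(u-1)\ge0$ for $u\ge2$. Then $1/\bar F(t)=\sum_{u\le t}w_u$, and $w_u\bar F(u)^2\le\bar F(u-1)-\bar F(u)$ for $u\ge2$. Therefore
\[\sum_tb_t=\sum_uw_u\sum_{t\ge u}a_t\le\frac12+\frac12\sum_{u\ge2}\big(\bar F(u-1)-\bar F(u)\big)\le1.\qedhere\]
\end{proof}

\subsection{Lower bounding the selling probabilities}

\begin{lem}\label{lem:sell}
Given that buyer $t$ has type $j$, she receives item $i$ with probability at least $\frac c2\,\hat x_{ijt}$.
\end{lem}
\begin{proof}
First condition on $h_i\ge t$. This does not affect the buyers' types or the coins. We claim that $i$ is saved at the start of step $u\le t$ with probability $\sigma_{iu}$. This holds for $u=1$. If it holds for $u$, then $i$ is used at step $u$ with probability $\sigma_{iu}\cdot b_{iu}\cdot\frac1{2\sigma_{iu}}=b_{iu}/2$, so it holds for $u+1$.

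Now condition on buyer $t$ having type $j$. The horizons and the coins are independent across items, so $R^t$ contains each item $k$ independently with probability $\hat x_{kjt}$. Given $i\in R^t$, the event $i\in U^t$ is determined by earlier buyers' types and by the coins of item $i$. It is thus independent of $R^t\setminus\{i\}$ and of the randomness of the CRS, and it has probability $\sigma_{it}\cdot\frac1{2\sigma_{it}}=\frac12$. Hence
\[\Pr\big[i\in U^t\cap\pi^j_{\hat x_{jt}}(R^t)\big]=\tfrac12\Pr\big[i\in\pi^j_{\hat x_{jt}}(R^t)\big]\ge\tfrac c2\,\hat x_{ijt}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crs}]
By Lemma~\ref{lem:sell}, $\ALG\ge\frac c2\sum_{i,j,t}p_jv_{ij}\hat x_{ijt}=\frac c4\,\mathrm{val}(x)$. Take $x$ from Lemma~\ref{lem:lp}.
\end{proof}

\begin{rem}
If the horizons are at most $T$, then maximizing $\mathrm{val}(x)$ is a linear program. Algorithm~\ref{alg:crs} then runs in time polynomial in $T$ and the input size, provided that the polytopes have efficient separation oracles and the CRSes are efficient.
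\end{rem}

\section{Unit-Demand Buyers}\label{sec:unit}

We now turn to our main result. To cover all cases at once, we let $P^1,P^2,\dots$ be any random sequence of item sets that is independent of the buyers, is eventually empty, and has $\OPT<\infty$.

\subsection{The prophet's surplus}

Let $y\in[0,\infty]^n$ be a price vector, where an infinite price removes an item. We write $y^{-i}$ for $y$ with coordinate $i$ set to $\infty$, and $y|_B$ for $y$ with all coordinates outside $B$ set to $\infty$.

Let $W_t(y)$ be the maximum weight of a matching between the buyers $t,t+1,\dots$ and the items, where buyer $s$ can be matched to item $i$ if $i\in P^s$ and $y_i<\infty$, at weight $v_{si}-y_i$. Define the prophet's expected surplus and the marginal contribution of item $i$ as
\[\Psi_t(y)=\E[W_t(y)\mid\calH_t],\qquad\Delta_{ti}(y)=\Psi_t(y)-\Psi_t(y^{-i}).\]
The function $\Psi_t$ depends only on the supply history, and $\E[\Psi_1(0)]=\OPT$.

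In an assignment market, items are substitutes for one another and complements to buyers, as shown by Shapley \cite{Sha62}. We use this in the following form, proved in Appendix~\ref{app:shapley} for completeness.

\begin{lem}\label{lem:shapley}
For every history $\calH_t$ and all price vectors $y,y'$:
\begin{enumerate}
\item[(a)] $\Psi_t$ is nonincreasing, and raising a finite price by $\delta<\infty$ lowers it by at most $\delta$.
\item[(b)] $\Psi_t(y\wedge y')+\Psi_t(y\vee y')\le\Psi_t(y)+\Psi_t(y')$.
\item[(c)] If $y'\ge y$ and $y'_i=y_i$, then $\Delta_{ti}(y')\ge\Delta_{ti}(y)$.
\item[(d)] $\E[W_{t+1}(y)-W_{t+1}(y^{-i})\mid\calH_t]\le\Delta_{ti}(y)$.
\end{enumerate}
\end{lem}

The next definition is all that we need from the supply.

\begin{Def}
An instance is \emph{declining} if $\Psi_{t+1}(y)\le\Psi_t(y)$ for every history $\calH_{t+1}$ and every price vector $y$.
\end{Def}

\begin{lem}\label{lem:aging-declining}
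An instance with aging horizons is declining.
\end{lem}
\begin{proof}
Let $g_y(r)$ be the expected maximum weight of a matching at prices $y$, in a market with i.i.d.\ buyers in which item $i$ is adjacent to the first $r_i$ buyers. This function is nondecreasing in $r$. Since the buyers are i.i.d.\ and independent of the horizons, $\Psi_t(y)=\E[g_y(r^t)\mid\calH_t]$ for every $t$. Now apply Definition~\ref{def:aging}.
\end{proof}

\subsection{The algorithm}

The algorithm raises prices until no item is priced below its marginal contribution, and does not overshoot. We allow an error $\eta\ge0$, which is needed only for the efficient implementation.

\begin{Def}
A vector $y\ge z$ with the same infinite coordinates as $z$ is an \emph{$\eta$-update} of $z$ at step $t$ if, for every $i$ with $z_i<\infty$,
\begin{align}
&\Delta_{ti}(y)\le y_i+\eta,\quad\text{and}\label{eq:U1}\\
&y_i\le\Delta_{ti}(y)+\eta\quad\text{whenever }y_i>z_i.\label{eq:U2}
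\end{align}
\end{Def}

\begin{lem}\label{lem:exists}
A $0$-update always exists.
\end{lem}
\begin{proof}
Consider the vectors $y\ge z$ with the same infinite coordinates as $z$ that satisfy $y_i\le\max\{z_i,\Delta_{ti}(y)\}$ whenever $z_i<\infty$. They all satisfy \eqref{eq:U2} with $\eta=0$. This set contains $z$. In the finite coordinates, it is closed by Lemma~\ref{lem:shapley}(a), and bounded because $\Delta_{ti}\le\Psi_t(0)<\infty$. Let $y$ maximize the sum of the finite coordinates over this set.

Suppose that $\Delta_{ti}(y)=y_i+2\delta$ with $\delta>0$, and raise $y_i$ by $\delta$. By Lemma~\ref{lem:shapley}(a), the marginal contribution of $i$ is still at least its price. By Lemma~\ref{lem:shapley}(c), no other marginal contribution falls. So the new vector lies in the set, contradicting maximality. Hence \eqref{eq:U1} holds with $\eta=0$.
\end{proof}

\begin{algorithm}[h]
\caption{Ascending marginal prices}\label{alg:prices}
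\begin{algorithmic}[1]
\State $z^1\gets0$.
\For{each step $t$}
\State Observe $P^t$, and post an $\eta$-update $y^t$ of $z^t$.
\State The buyer takes an available $i$ that maximizes $v_{ti}-y^t_i$, if this maximum is nonnegative.
\State $z^{t+1}\gets(y^t)^{-i}$ if item $i$ was sold, and $z^{t+1}\gets y^t$ if nothing was sold.
\EndFor
\end{algorithmic}
\end{algorithm}

The update may use fresh random coins, but it is chosen before buyer $t$ is seen. The main theorem of this section is the following.

\begin{thm}\label{thm:declining}
On a declining instance, Algorithm~\ref{alg:prices} obtains $\ALG\ge\frac12\OPT-\frac32n\eta$.
\end{thm}

We measure the \emph{cost} of the price increases at step $t$ by
\[\rho_t=\Psi_t(z^t)-\Psi_t(y^t)\ge0.\]
We first show that these costs are the algorithm's only loss.

\begin{lem}\label{lem:loss}
$\ALG\ge\OPT-\E\big[\sum_t\rho_t\big]-n\eta$.
\end{lem}
\begin{proof}
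Let $u_t\ge0$ be the utility of buyer $t$ and let $\phi_t$ be her payment, so that she contributes $u_t+\phi_t$ to the total value. Let $X_t$ indicate a sale at step $t$. Every edge at buyer $t$ in the market defining $W_t(y^t)$ has weight at most $u_t$, so
\[W_t(y^t)\le u_t+W_{t+1}(y^t).\]
Given $\calH_t$, the future supply and the buyers after $t$ are independent of the first $t$ buyers and the coins used so far. These determine $y^t$ and the item sold, if any. Hence Lemma~\ref{lem:shapley}(d) and \eqref{eq:U1} give
\[\E\big[W_{t+1}(y^t)-W_{t+1}(z^{t+1})\big]\le\E[\phi_t+\eta X_t].\]
For the same reason, and because $y^t$ does not depend on buyer $t$, we have $\E[W_t(y^t)]=\E[\Psi_t(y^t)]$ and $\E[W_{t+1}(z^{t+1})]=\E[\Psi_{t+1}(z^{t+1})]$. Combining these,
\[\E[\Psi_t(z^t)]-\E[\rho_t]=\E[\Psi_t(y^t)]\le\E[u_t+\phi_t+\eta X_t]+\E[\Psi_{t+1}(z^{t+1})].\]
Sum over $t\le T$, using $\E[\Psi_1(z^1)]=\OPT$ and $\sum_tX_t\le n$. The leftover term $\E[\Psi_{T+1}(z^{T+1})]$ is at most $\E[W_{T+1}(0)]$. This tends to $0$ by dominated convergence, because $W_{T+1}(0)\le W_1(0)$ and the supply is eventually empty.
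\end{proof}

\subsection{Upper bounding the cost of raising prices}

The next lemma holds on every sample path. It is the only place where the instance needs to be declining.

\begin{lem}\label{lem:chain}
On a declining instance, $\sum_t\rho_t\le\frac12\big(\Psi_1(0)+n\eta\big)$ almost surely.
\end{lem}
\begin{proof}
Fix a run and a step $T$. Let $\tau_i$ be the last step $t\le T$ with $y^t_i>z^t_i$, and let $\bar y_i=y_i^{\tau_i}$. If there is no such step, let $\tau_i=\bar y_i=0$. The increases of item $i$'s price up to step $T$ add up to $\bar y_i$. So by Lemma~\ref{lem:shapley}(a),
\begin{equation}\label{eq:first}
\sum_{t\le T}\rho_t\le\sum_i\bar y_i.
\end{equation}

For $1\le t\le T+1$, define
\[B_t=\{i:\tau_i\ge t\},\qquad\Gamma_t=\Psi_t(z^t|_{B_t}).\]
The set $B_t$ depends on the future of the run. This is harmless, because the inequalities we apply hold for all price vectors simultaneously. We pass from $\Gamma_t$ to $\Gamma_{t+1}$ in three moves.

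\emph{Raise the prices.} The vectors $z^t\le y^t$ differ only on $B_t$. Hence $y^t\wedge(z^t|_{B_t})=z^t$ and $y^t\vee(z^t|_{B_t})=y^t|_{B_t}$. By Lemma~\ref{lem:shapley}(b),
\begin{equation}\label{eq:move1}
\Psi_t(z^t|_{B_t})-\Psi_t(y^t|_{B_t})\ge\Psi_t(z^t)-\Psi_t(y^t)=\rho_t.
\end{equation}

\emph{Remove the items raised for the last time.} Remove the items with $\tau_i=t$ one by one. By Lemma~\ref{lem:shapley}(c), removing $i$ lowers $\Psi_t$ by at least $\Delta_{ti}(y^t)$. By \eqref{eq:U2}, this is at least $\bar y_i-\eta$. So
\begin{equation}\label{eq:move2}
\Psi_t(y^t|_{B_t})-\Psi_t(y^t|_{B_{t+1}})\ge\sum_{i:\tau_i=t}(\bar y_i-\eta).
\end{equation}

\emph{Advance time.} An item sold at step $t$ is never raised again, so it is not in $B_{t+1}$. Thus $y^t|_{B_{t+1}}=z^{t+1}|_{B_{t+1}}$. Since the instance is declining,
\begin{equation}\label{eq:move3}
\Psi_t(y^t|_{B_{t+1}})\ge\Psi_{t+1}(z^{t+1}|_{B_{t+1}})=\Gamma_{t+1}.
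\end{equation}

Add \eqref{eq:move1}--\eqref{eq:move3} over $t\le T$. Since $\Gamma_1\le\Psi_1(0)$ and $\Gamma_{T+1}=0$, we obtain
\begin{equation}\label{eq:second}
\sum_{t\le T}\rho_t+\sum_i\bar y_i\le\Psi_1(0)+n\eta.
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, $2\sum_{t\le T}\rho_t\le\Psi_1(0)+n\eta$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:declining}]
By Lemmas~\ref{lem:loss} and~\ref{lem:chain}, $\ALG\ge\OPT-\frac12(\OPT+n\eta)-n\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:extensions}(1)]
By Lemmas~\ref{lem:mhr-aging} and~\ref{lem:aging-declining}, the instances in question are declining. By Lemma~\ref{lem:exists}, we can run Algorithm~\ref{alg:prices} with $\eta=0$, and Theorem~\ref{thm:declining} gives the ratio $1/2$. The matching impossibility is proved in Appendix~\ref{app:hard}.
\end{proof}

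Approximate updates can be computed by sampling. We defer the details to Appendix~\ref{app:poly}.

\begin{prop}\label{prop:poly}
Consider a declining instance with values in $[0,1]$ in which no item is present after step $T$. Suppose that we can sample buyers, and sample the future supply given $\calH_t$. Then for every $\eps\in(0,1)$, Algorithm~\ref{alg:prices} can be implemented in time $\mathrm{poly}(n,T,1/\eps)$ so that $\ALG\ge\frac12\OPT-\eps$.
\end{prop}

\section{Scheduled Deliveries}\label{sec:deliveries}

In this section the items are identical. Item $i$ is delivered at a known step $d_i$ and is present at steps $d_i,\dots,d_i+h_i-1$, where the horizons $h_i$ are independent and MHR. Algorithm~\ref{alg:prices} applies as written; in particular, it may raise the price of an item that has not yet been delivered.

We must show that the instance is declining. As time passes, future deliveries move closer, which might seem to be good news. But they then overlap more with the current stock, and we show that this cannot help the prophet.

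\begin{lem}\label{lem:swap}
Consider a finite market with identical items, fixed prices and i.i.d.\ buyers. Fix the neighborhoods of all but two buyers, and let $X\subseteq Y$ and $Z$ be sets of items. The expected maximum weight of a matching when the two buyers have neighborhoods $(Y\cup Z,\,X)$ is at most its value when they have neighborhoods $(Y,\,X\cup Z)$.
\end{lem}
\begin{proof}
Call the first market \emph{nested} and the second \emph{split}. Condition on the other buyers' values, and on the unordered pair of values $a\ge b$ of the two buyers. The two orders of this pair are equally likely. The weight of a matching is the total value of its buyers minus the total price of its items. In the split market, an item of $X$ is adjacent to both buyers, and an item of $Y\cup Z$ is adjacent to at least one.

Take an optimal matching in the nested market, under either order. We rebuild it in the split market, changing only the edges at the two buyers.
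\begin{itemize}
\item If it matches neither buyer, it needs no change. If it matches both, one of their two items lies in $X$, so both items can be matched to the two buyers in the split market. In either case the weight is preserved under both orders.
\item If it matches only the buyer with neighborhood $X$, that item can be given to the buyer with value $a$ under both orders.
\item If it matches only the buyer with neighborhood $Y\cup Z$, that item can be given to a buyer who has value $a$ under one order and $b$ under the other.
\end{itemize}
So when the buyer with neighborhood $Y\cup Z$ has value $b$, the nested optimum is at most the smaller of the two split optima. When she has value $a$, it is at most the larger. Averaging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extensions}(2)]
By Theorem~\ref{thm:declining} and Lemma~\ref{lem:exists}, it suffices to show that $\Psi_{t+1}(y)\le\Psi_t(y)$ for every history $\calH_{t+1}$ and every $y$.

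Call item $i$ \emph{old} if $d_i\le t$, and \emph{new} otherwise. Neither $\calH_t$ nor $\calH_{t+1}$ reveals anything about the horizon of a new item, since an item is always present when it is delivered. So we can couple the markets defining $\Psi_t$ and $\Psi_{t+1}$ so that each new item has the same horizon in both. By the proof of Lemma~\ref{lem:mhr-aging}, we can also arrange that each old item has no more remaining steps in the second market than in the first. Fix the outcome of this coupling, and number the buyers of each market $1,2,\dots$.

In the first market, buyer $k$ has neighborhood $O_k\cup N_k$, where $O_k$ and $N_k$ are the old and new items present at step $t+k-1$. Here $O_1\supseteq O_2\supseteq\cdots$ and $N_1=\emptyset$. In the second market, the neighborhood of buyer $k$ is contained in $O_k\cup N_{k+1}$. To interpolate, let $M_\ell$ be the market in which buyer $k$ has neighborhood
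\[
O_k\cup N_{k+1}\ \text{ if }k<\ell,\qquad O_\ell\ \text{ if }k=\ell,\qquad O_k\cup N_k\ \text{ if }k>\ell.
\]
Then $M_1$ is the first market, and for large $\ell$ the market $M_\ell$ contains the second. From $M_\ell$ to $M_{\ell+1}$, only buyers $\ell$ and $\ell+1$ change. Their neighborhoods go from $(O_\ell,\,O_{\ell+1}\cup N_{\ell+1})$ to $(O_\ell\cup N_{\ell+1},\,O_{\ell+1})$. By Lemma~\ref{lem:swap} with $X=O_{\ell+1}$, $Y=O_\ell$ and $Z=N_{\ell+1}$, this does not increase the expected maximum weight. Taking the expectation over the coupling completes the proof.
\end{proof}

\section{Conclusion and Open Questions}

We determined the optimal competitive ratio for selling any number of items with MHR horizons to unit-demand buyers, and obtained constant ratios for combinatorial buyers whose constraints admit a balanced CRS. Three questions remain.

\paragraph{Bundles.} Is $1/2$ attainable for matroid-constrained or gross substitutes buyers? Our price rule does not suffice, because selling a bundle can cost the prophet more than the sum of its items' marginal contributions.

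\paragraph{Richer supply.} Lemma~\ref{lem:swap} uses that the items are identical. What is the optimal ratio when distinct items are delivered on a schedule? What if the delivery times are themselves random and not stationary?

\paragraph{Computation.} Our efficient implementation loses an additive $\eps$ and needs bounded values. Can the ratio $1/2$ be attained exactly in polynomial time?

\appendix

\section{Deferred Proofs of Section~\ref{sec:unit}}

\subsection{Proof of Lemma~\ref{lem:shapley}}\label{app:shapley}

Part (a) holds because each item is matched at most once.

For the rest, fix the supply and the values of buyers $t,t+1,\dots$. This gives a finite bipartite graph. Place a toll $\kappa_s\ge0$ on each buyer $s$, and let $f(y,\kappa)$ be the maximum weight of a matching with edge weights $v_{si}-y_i-\kappa_s$. A price or toll at least as large as all values removes its item or buyer, so we may take all prices and tolls to be finite. By LP duality for bipartite matching,
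\[f(y,\kappa)=\min\Big\{\sum_i(\alpha_i-y_i)^++\sum_s(\beta_s-\kappa_s)^+\ \Big|\ \alpha_i+\beta_s\ge v_{si}\text{ for every edge }(s,i)\Big\},\]
where $\alpha$ and $\beta$ range over real vectors.

Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be minimizers for $(y,\kappa)$ and $(y',\kappa')$. Then $(\alpha\wedge\alpha',\beta\vee\beta')$ and $(\alpha\vee\alpha',\beta\wedge\beta')$ are feasible. By convexity of the positive part, all reals satisfy
\[\big((a\wedge a')-(b\wedge b')\big)^++\big((a\vee a')-(b\vee b')\big)^+\le(a-b)^++(a'-b')^+.\]
Applying this to every item and every buyer gives
\begin{equation}\label{eq:lattice}
f(y\wedge y',\kappa\vee\kappa')+f(y\vee y',\kappa\wedge\kappa')\le f(y,\kappa)+f(y',\kappa').
\end{equation}
Taking $\kappa=\kappa'=0$ and then expectations gives (b). Part (c) is (b) applied to $y'$ and $y^{-i}$, whose minimum is $y$ and whose maximum is $(y')^{-i}$. For (d), apply \eqref{eq:lattice} to $(y,0)$ and $(y^{-i},\kappa')$, where $\kappa'$ removes buyer $t$ and is zero elsewhere. This gives
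\[W_{t+1}(y)+W_t(y^{-i})\le W_t(y)+W_{t+1}(y^{-i}),\]
and we take expectations given $\calH_t$.\qed

\subsection{Proof of Proposition~\ref{prop:poly}}\label{app:poly}

Let $\delta=\eps/(6n)$. At step $t\le T$, start from $y=z^t$ and repeat the following round. For each unsold $i$, estimate $\Delta_{ti}(y)$ by averaging fresh samples of $W_t(y)-W_t(y^{-i})\in[0,1]$. If some item's estimate exceeds its price, raise the price of one such item by $\delta$. Otherwise, post $y$.

An item is raised only while its price is below $1$. So the whole run has at most $T+n(1+1/\delta)$ rounds. Each sample requires two maximum-weight matchings. By Hoeffding's inequality, $O(\delta^{-2}\log(nT/\delta))$ samples per estimate make all estimates accurate to within $\delta$, except with probability $\delta$.

Consider the idealized algorithm that replaces any inaccurate estimate by the true value. When it posts $y$, we have $\Delta_{ti}(y)\le y_i+\delta$ for all unsold $i$. Just before it raises item $i$, we have $\Delta_{ti}(y)\ge y_i-\delta$. By Lemma~\ref{lem:shapley}(a), just afterwards we have $\Delta_{ti}(y)\ge y_i-3\delta$. By Lemma~\ref{lem:shapley}(c), raising other items preserves this inequality. So the idealized algorithm posts $3\delta$-updates, and by Theorem~\ref{thm:declining} it obtains at least $\frac12\OPT-\frac92n\delta$. The real algorithm differs from it with probability at most $\delta$, and the total value is at most $n$. Hence $\ALG\ge\frac12\OPT-\frac{11}2n\delta\ge\frac12\OPT-\eps$.\qed

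\section{The Ratio $1/2$ Cannot Be Improved}\label{app:hard}

We adapt the one-item bound of \cite{ABGMW20} to every $n$. Fix small $0<p<\delta$, and let $q=\sqrt\delta$. Item $1$ perishes after each step with probability $\delta$, and all other items have horizon $1$. These horizons are independent and MHR. The items are identical. A buyer's value is $M=\delta/p$ with probability $p$, is $1$ with probability $q$, and is $0$ otherwise.

While item $1$ is present, a buyer of value $1$ arrives with probability at least $q/(q+\delta)$, and a buyer of value $M$ arrives with probability at least $p/(p+\delta)$. Therefore
\[\OPT\ge\frac q{q+\delta}+(M-1)\frac p{p+\delta}=\frac q{q+\delta}+\frac{\delta-p}{\delta+p}.\]

Now consider any online algorithm. Items $2,\dots,n$ can go only to the first buyer, and so yield at most $\delta+q$ in expectation. Let $N$ be the number of steps at which item $1$ is available, and let $\theta$ be the probability that it is sold. Selling it to buyers of value $1$ yields at most $\theta$. Selling it to buyers of value $M$ yields at most $Mp\,\E[N]=\delta\,\E[N]$. After each of the $N$ steps at which it is not sold, the item perishes with probability $\delta$. So $\delta(\E[N]-\theta)=1-\theta$, and item $1$ yields at most $1+\delta$. Hence $\ALG\le1+2\delta+q$. Letting $p\to0$ and then $\delta\to0$, the resulting bound on $\ALG/\OPT$ tends to $1/2$.\qed

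\end{document}
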